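\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}{0pt}%
{\bigskipamount}{-0.5em}{\normalfont\normalsize\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Bd}{\partial}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}
\title[An $h$-principle for pseudoconcave surfaces]{An $h$-principle for compact complex surfaces\\ with strongly pseudoconcave boundary}
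\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a relative existence $h$-principle for complex structures with strongly pseudoconcave boundary on compact $4$-manifolds. An almost complex structure that induces a negative contact structure on the boundary, tight or overtwisted, can be deformed to an integrable one without changing the contact structure. The result can be taken K\"ahler in any prescribed cohomology class. It follows that: (1) the only obstruction for a given $4$-manifold to be a concave holomorphic filling of a given contact $3$-manifold is homotopical; (2) the same holds for complex cobordisms with non-empty concave end; (3) every compact complex surface with boundary can be enlarged by a collar to a strongly pseudoconcave one.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\xi)$ be a closed positive contact $3$-manifold. If it is the strongly pseudoconvex boundary of a compact complex surface, then $\xi$ is tight and the topology of the surface is severely constrained. Kasuya and Zuddas \cite{KZ20} showed that the first constraint disappears on the other side. Every connected $(M,\xi)$ is the strongly \emph{pseudoconcave} boundary of some compact K\"ahler surface, and any two such contact manifolds are joined by some K\"ahler cobordism.

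Their fillings arise by attaching $2$-handles to a closed complex surface with a ball removed, so the underlying $4$-manifold is an output of the construction. It is natural to ask which $4$-manifolds, almost complex structures and K\"ahler classes actually occur. We answer this question completely.

A compact complex surface with boundary is always understood to be a smoothly bounded domain in a complex surface without boundary. An almost complex structure $J$ on a $4$-manifold \emph{induces} on a real hypersurface $N$ the oriented plane field $TN\cap J(TN)$.

\begin{definition}
A boundary component of an almost complex $4$-manifold is \emph{convex} (resp.\ \emph{concave}) if the induced plane field is a positive (resp.\ negative) contact structure for the boundary orientation. For integrable $J$ this means strong pseudoconvexity (resp.\ strong pseudoconcavity). A \emph{concave holomorphic filling} of $(M,\xi)$ is a compact complex surface whose boundary is concave and contactomorphic to $(-M,\xi)$.
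\end{definition}

Our main results are the following.

\begin{theorem}\label{main}
Let $(X,J_0)$ be a compact almost complex $4$-manifold with concave boundary, and let $\xi$ be the induced contact structure. Let $A\subset\Int X$ be a compact set, possibly empty, near which $J_0$ is integrable. Suppose that every component of $X-A$ meets $\Bd X$. Then there is a homotopy $J_t$, $t\in[0,1]$, of almost complex structures, all equal to $J_0$ near $A$ and all inducing $\xi$ on $\Bd X$, such that $J_1$ is integrable.

Moreover, let $\omega_0$ be any closed $2$-form on $X$ which is a K\"ahler form near $A$. Then $J_1$ can be chosen to admit a K\"ahler form $\omega_0+d\beta$, where $\beta$ vanishes near $A$.
\end{theorem}

\begin{theorem}\label{cobordism}
Let $(X,J_0)$ be a compact connected almost complex $4$-manifold with $\Bd X=\Bd_-X\sqcup\Bd_+X$, where $\Bd_-X$ is concave and non-empty and $\Bd_+X$ is convex. Let $a\in H^2(X;\R)$. Then $J_0$ is homotopic, keeping the contact structures on $\Bd_\pm X$, to an integrable structure that admits a K\"ahler form of class $a$.
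\end{theorem}

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item A compact connected oriented $4$-manifold $X$ with $\Bd X=-M\neq\emptyset$ can be made into a concave holomorphic filling of $(M,\xi)$ if and only if it has an almost complex structure inducing $\xi$. In that case every class in $H^2(X;\R)$, including zero, is a K\"ahler class of such a filling.
\item Every compact connected oriented $4$-manifold with non-empty boundary admits a K\"ahler structure with concave boundary.
\item The complement of an open ball in any closed connected almost complex $4$-manifold is a K\"ahler concave filling of the standard contact $3$-sphere.
\item Every compact complex (resp.\ K\"ahler) surface, whatever the Levi form of its boundary, can be enlarged by a collar to a complex (resp.\ K\"ahler) surface with concave boundary.
\end{enumerate}
\end{corollary}

Neither the hypothesis on $A$ nor the restriction to complex dimension two can be dropped; see Remark \ref{sharp}.

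Concave structures were known on particular $4$-manifolds. Gompf \cite{Go13} obtained many of them, including Milnor fibers and some products $M\times[0,1]$, as complements of Stein domains in closed complex surfaces. Their contact boundaries are therefore Stein fillable. Kasuya and Zuddas \cite{KZ23} constructed a non-K\"ahler concave structure on the $4$-ball. Corollary \ref{cor} provides a K\"ahler one.

Eliashberg \cite{El85} constructed a product complex cobordism from any contact $3$-manifold to itself. By Theorem \ref{cobordism}, a product K\"ahler cobordism exists between any two contact structures that are homotopic as plane fields. The closest symplectic statement is due to Eliashberg and Murphy \cite{EMu23}; in dimension four it requires both ends to be non-empty and overtwisted. Without any condition on the boundary, the $h$-principle for complex structures on open $4$-manifolds goes back to Gromov, Landweber and Adachi \cite{Gr86,La74,Ad79}; see also \cite{Sa25}. Complex structures on manifolds with boundary are also the subject of the short note \cite{El80}, which we have not been able to consult.

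Our approach is to cap off an arbitrary real hypersurface by a concave surface of uncontrolled topology, and then to reduce the cap to a collar. The basic operation is to slit two complex surfaces along the same real hypersurface with boundary and to reglue them crosswise. The result is branched along a real surface. We arrange that this real surface has a strongly pseudoconvex neighborhood, and we delete that neighborhood, creating only concave boundary. Such double covers are familiar from Rossi's non-fillable example \cite{Ro65}. Here they show that embeddability in a compact concave surface is a local property, and hence always holds.

It follows that the existence of a concave cap on one side of an immersed hypersurface depends only on its regular homotopy class. We then produce strongly pseudoconvex immersions of $S^3$ by spiralling around a family of totally real tori. To reduce the cap to a collar, we remove a Stein cobordism from it, in the manner of Eliashberg \cite{El90,CE12} and Gompf \cite{Go13}. The remaining $1$-handles are cancelled by the holomorphic $2$-handles of \cite{KZ20}.

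The paper is arranged as follows. Section \ref{prelim} collects the known results that we use, together with two local constructions. Section \ref{cross} introduces cross-gluing. In Section \ref{collars} we construct concave collars, which is the core of the argument. Section \ref{proofs} contains the proofs of the results stated above.

\section{Preliminaries}\label{prelim}

\paragraph{Formal and genuine structures}
Theorem \ref{main} has a complex version and a K\"ahler version. We write out the K\"ahler one; the proof of the other is obtained by erasing every mention of $2$-forms. Accordingly, from now on a \emph{surface} is a K\"ahler surface, and embeddings of one surface into another are holomorphic and isometric. Real $2$-manifolds are called real surfaces.

A \emph{formal structure} on a $4$-manifold is a pair $(J,\omega)$ consisting of an almost complex structure and a closed $2$-form, with no relation between them. It is \emph{genuine} where $J$ is integrable and $\omega$ is a K\"ahler form for $J$. A \emph{homotopy rel $A$} is a family $(J_t,\omega+d\beta_t)$ with $J_t=J$ and $\beta_t=0$ near $A$. Pulling back by an isotopy that is fixed near $A$ gives such a homotopy.

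Up to homotopy, almost complex structures on an oriented $4$-manifold are sections of the unit $2$-sphere bundle of $\Lambda^+$. Along a cooriented hypersurface they are equivalent, up to a contractible choice, to oriented plane fields. Every oriented plane field on a closed oriented $3$-manifold is induced on the boundary of some compact almost complex $4$-manifold \cite[\S4]{Go98}. By the Lutz--Martinet theorem \cite{Ge08}, it is also homotopic to a contact structure of either sign.

\paragraph{Immersions and totally real surfaces}
The following classical $h$-principles are due to Smale, Hirsch, Po\'enaru and Gromov; see \cite{EM02,Gr86,Ph67}. Homotopies of bundle maps are allowed to move the underlying map.

\begin{theorem}\label{imm}
Let $V$ be a complex surface without boundary.
\begin{enumerate}
\item For a compact $3$-manifold $\Sigma$, the differential is a weak homotopy equivalence from immersions $\Sigma\to V$ to monomorphisms $T\Sigma\to TV$. This also holds relative to a neighborhood of $\Bd\Sigma$.
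\item Let the compact $4$-manifold $Y$ be obtained from $Y_0$ by attaching handles of index at most $3$. A fiberwise isomorphism $TY\to TV$ that is the differential of an immersion near $Y_0$ is homotopic, rel $Y_0$, to the differential of an immersion.
\item For a closed real surface $S$, the complexified differential is a weak homotopy equivalence from totally real immersions $S\to V$ to fiberwise complex isomorphisms $TS\otimes\C\to TV$.
\end{enumerate}
\end{theorem}

Let $S\subset\C^2$ be a compact real analytic totally real surface, possibly with boundary. A totally real immersion $S\to V$ can be approximated by a real analytic one, and the latter extends to a holomorphic immersion of a neighborhood of $S$ \cite[Lemma 5.40]{CE12}. We refer to this as \emph{complexification}.

\begin{theorem}[Forstneri\v c {\cite[Theorem 1.1 and (1.3)]{Fo03}}]\label{Fo}
Let $S$ be a closed connected oriented real surface of genus $g$, embedded in a complex surface, with $2g-2\ge S\cdot S+|\langle c_1,S\rangle|$. Then $S$ is isotopic to a real surface with a basis of Stein neighborhoods. In particular, the new surface has arbitrarily small smoothly bounded strongly pseudoconvex neighborhoods.
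\end{theorem}

\paragraph{Overtwisted structures and Stein cobordisms}
We use three theorems of Eliashberg.

\begin{theorem}[\cite{El89}]\label{OT}
On a closed connected oriented $3$-manifold, a path of oriented plane fields joining two positive overtwisted contact structures is homotopic, with fixed endpoints, to a path of contact structures.
\end{theorem}

In \cite{El89} the plane fields are required to be standard near a fixed overtwisted disk. One reduces to that case by an isotopy which carries an overtwisted disk of the first structure to one of the second, and whose differential at the center follows the given path of planes.

In the next two statements, a \emph{Weinstein} almost complex structure on a cobordism is one that is compatible with a Weinstein cobordism structure and induces its boundary contact structures.

\begin{theorem}[{\cite[Chapter 13]{CE12}}]\label{Wein}
Let $(W,J)$ be a compact connected almost complex $4$-dimensional cobordism, built on $\Bd_-W$ with handles of index $1$ and $2$. Suppose that $\Bd_-W$ is concave and has an overtwisted component. Then $J$ is homotopic, keeping the contact structure on $\Bd_-W$, to a Weinstein almost complex structure for which $\Bd_+W$ is overtwisted.
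\end{theorem}

Indeed, the $1$-handles are unobstructed and produce a connected overtwisted level. There, each formal Legendrian attaching circle can be realized in the complement of a fixed overtwisted disk \cite[\S2.2]{CE14}, and this disk survives in $\Bd_+W$.

\begin{theorem}[Ambient Stein existence theorem {\cite[Chapter 13]{CE12}}]\label{ambient}
Let $W$ be a compact $4$-dimensional cobordism with an integrable complex structure $J$ for which $\Bd_-W$ is concave. Suppose that $J$ is homotopic, keeping the contact structure on $\Bd_-W$, to a Weinstein almost complex structure $J'$. Then there is an isotopy of embeddings $h_t\colon W\to W$, starting at the identity and fixed near $\Bd_-W$, such that $h_1^*J$ is homotopic to $J'$ through almost complex structures that keep the contact structure on $\Bd_-W$ and make $\Bd_+W$ convex.
\end{theorem}

More precisely, $h_1^*J$ is a Stein structure whose Weinstein structure is homotopic to the given one. See also \cite{Go13}.

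\paragraph{Two local constructions}
The first is an elementary case of the extension of K\"ahler forms from rationally convex sets (compare \cite{DS95}).

\begin{lemma}\label{extend}
Let $T\subset\C^2\subset\CP^2$ be a finite set, the circle $\{|z_1|=1,\ z_2=0\}$, or the torus $\{|z_1|=|z_2|=1\}$. Every exact K\"ahler form $\omega$ defined near $T$ agrees near $T$ with a K\"ahler form on $\CP^2$.
\end{lemma}

\begin{proof}
Near $T$, the Fubini--Study form $\omega_{FS}$ has a potential $u\ge0$ that vanishes exactly on $T$. In the three cases we take
\[
u=\log(1+|z|^2),\qquad u=\log\frac{1+|z|^2}{2|z_1|},\qquad u=\log\frac{1+|z|^2}{3|z_1z_2|^{2/3}},
\]
where in the first case we use unitary affine coordinates centered at each point. For small $\epsilon>0$ the set $U=\{u<3\epsilon\}$ is Stein, so $\omega=i\partial\bar\partial h$ on $U$.

Let $\chi$ be a smooth convex function with $\chi=0$ on $[0,\epsilon]$ and $\chi'=1$ on $[2\epsilon,\infty)$. The semipositive form $\eta=i\partial\bar\partial(\chi\circ u)$ vanishes near $T$ and extends to $\CP^2$ as $\omega_{FS}$ outside $\{u<2\epsilon\}$. Let $\rho$ be a cut-off function supported in $U$ and equal to $1$ near $\{u\le2\epsilon\}$. For large $c$, the form $c\eta+i\partial\bar\partial(\rho h)$ is as required.
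\end{proof}

The second is the handle attachment of Kasuya and Zuddas. We do not need to know its effect on the contact structure, and we recall the short argument for the part that we use.

\begin{lemma}[{\cite[\S\S3--4]{KZ20}}]\label{handle}
Let $L$ be a knot in a concave boundary component of a compact surface. Then a $2$-handle can be attached along $L$, with some framing, so that the result is a surface whose new boundary component is again concave. The surface is altered only in an arbitrarily small neighborhood of $L$.
\end{lemma}

\begin{proof}
After a $C^0$-small isotopy, $L$ is transverse to the contact structure. After a $C^\infty$-small perturbation of the boundary, complexification identifies a neighborhood of $L$ with a neighborhood of the circle $\{|z_1|=1,\ z_2=0\}$, with $L$ corresponding to this circle. The curve $\{z_2=0\}$ is transverse to the boundary. Replacing $z_1$ by $1/z_1$ if necessary, its part $|z_1|<1$ lies outside the surface. Extend the K\"ahler form to $\C^2$ by Lemma \ref{extend}, and glue in
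\[
\{|z_1|\le1+\delta,\ |z_2|\le\epsilon e^{|z_1|^2}\},\qquad 0<\epsilon\ll\delta\ll1 .
\]
The face $|z_2|=\epsilon e^{|z_1|^2}$ is concave. Near the corner, the exterior of the union is the intersection of two strongly pseudoconvex domains with transverse boundaries. A regularized maximum of their strictly plurisubharmonic defining functions rounds the corner and keeps the boundary concave.
\end{proof}

\section{Cross-gluing}\label{cross}

This section is devoted to the following embedding theorem and to a consequence of it.

\begin{theorem}\label{embed}
Every compact subset of a surface has a neighborhood that embeds in the interior of a compact surface with concave, possibly empty, boundary.
\end{theorem}

We first describe the operation. Let $\Sigma$ be a compact cooriented real hypersurface with boundary in a surface $O$, and let $\Omega\Subset O$ be a smoothly bounded strongly pseudoconvex neighborhood of $\Bd\Sigma$. Let $\iota_j\colon O\to\Int Z_j$, $j=1,2$, be embeddings into two disjoint compact surfaces. Cut $Z_j-\iota_j(\Omega)$ open along $\iota_j(\Sigma-\Omega)$, and glue the negative side of each cut to the positive side of the other.

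Over $O-\Omega$, the resulting space $Z$ is the double cover whose monodromy is the mod $2$ intersection number with $\Sigma$. Away from the compact set $\Sigma\cup\overline\Omega$ nothing has changed. Hence $Z$ is a compact surface. Its boundary consists of $\Bd Z_1$, $\Bd Z_2$ and a double cover of $\Bd\Omega$, and this last part is concave. We say that $Z$ is obtained by \emph{cross-gluing} $Z_1$ and $Z_2$ along $\Sigma$.

\begin{proof}[Proof of Theorem \ref{embed}]
Call a compact set \emph{good} if it has a neighborhood as in the statement. By Lemma \ref{extend}, every point has a good compact neighborhood. So it suffices to show that the union $K=K_1\cup K_2$ of two good sets is good.

Let $\iota_j\colon U_j\to\Int Z_j$ be embeddings of open neighborhoods of $K_j$ into disjoint compact surfaces with concave boundary. Choose a compact domain $Q\subset U_1\cup U_2$ with $K\subset\Int Q$. Choose a smooth function $\phi$ on $Q$ that is negative on $Q-U_2$ and positive on $Q-U_1$, such that $0$ is a regular value of $\phi$ and of $\phi|_{\Bd Q}$. Then
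\[
\{\phi\le0\}\subset U_1,\qquad \{\phi\ge0\}\subset U_2,
\]
and $\Sigma=\phi^{-1}(0)$ is a compact cooriented hypersurface in $O=U_1\cap U_2$ whose boundary misses $K$.

Let $G\Subset O$ be a neighborhood of $\Bd\Sigma$ whose closure misses $K$. We modify $\Sigma$ inside $G$. Drilling out thin tubes around boundary-parallel arcs raises the genus of the components of $\Bd\Sigma$ without changing their homology classes. We may therefore assume that each component satisfies the inequality in Theorem \ref{Fo}. We apply that theorem in disjoint neighborhoods of the components and extend the isotopy to an ambient one supported in $G$. Now $\Bd\Sigma$ has a strongly pseudoconvex neighborhood $\Omega\Subset G$, and $\Sigma$ is unchanged near $K$.

Cross-glue $Z_1$ and $Z_2$ along $\Sigma$. The result has concave boundary. Near $K$, the map equal to $\iota_1$ on $\{\phi\le0\}$ and to $\iota_2$ on $\{\phi\ge0\}$ is an embedding into it, since the negative side of the first cut is glued to the positive side of the second.
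\end{proof}

\begin{lemma}\label{join}
Let $C$ be a compact surface, and choose an interior point in each component. Then the complement of arbitrarily small neighborhoods of these points embeds in a compact connected surface whose boundary consists of $\Bd C$ and of concave components.
\end{lemma}

\begin{proof}
By Lemma \ref{extend}, small coordinate balls around the points embed disjointly in $\CP^2$ with a suitable K\"ahler form. In each ball take a solid torus $\{|z_1|\le r,\ |z_2|=r\}$. Its boundary is totally real, so it has a thin strongly pseudoconvex tubular neighborhood. Cross-glue $C$ and $\CP^2$ along the union of these solid tori. The cuts disconnect nothing, and each component of $C$ becomes joined to $\CP^2$.
\end{proof}

\begin{definition}
A \emph{germ} is a closed cooriented real hypersurface in a surface, considered up to isomorphism of neighborhoods. For germs $M$ and $M'$ we write $M\prec M'$ if there is a compact surface with boundary $M\sqcup M'\sqcup N$, where $M$ is cooriented inwards, $M'$ is cooriented outwards, and $N$ is concave and possibly empty.
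\end{definition}

The relation $\prec$ is transitive, because the germs are part of the data. A cooriented immersion of a closed $3$-manifold into a surface determines a germ, by pulling the structure back to a tubular neighborhood.

\begin{proposition}\label{reghom}
Let $f_s\colon M\to V$, $s\in[0,1]$, be a regular homotopy of cooriented immersions of a closed $3$-manifold into a surface, and let $M_s$ be the corresponding germs. Then $M_0\prec M_1$.
\end{proposition}

\begin{proof}
Fix $s$. Extend $f_s$ to an immersion of $E=M\times[-1,1]$, compatibly with the coorientation, and give $E$ the induced structure. Coorient all levels of $E$ upwards. By Theorem \ref{embed}, $E$ lies in the interior of a compact surface $Z$ with concave boundary. The surface $Z-\Int E$ shows that $M\times\{1\}\prec M\times\{-1\}$.

For $s'$ and $s''$ close to $s$, the germs $M_{s'}$ and $M_{s''}$ are realized by graphs in $\Int E$. Hence
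\[
M_{s'}\prec M\times\{1\}\prec M\times\{-1\}\prec M_{s''}.
\]
The claim follows from the compactness of $[0,1]$.
\end{proof}

\section{Concave collars}\label{collars}

Our goal here is the following result.

\begin{theorem}\label{collar}
Let $M$ be a connected germ. Then there is a genuine structure on $M\times[0,1]$ that has the given germ along $M\times\{0\}$, cooriented inwards, and for which $M\times\{1\}$ is concave and overtwisted.
\end{theorem}

We need two ingredients: an extension theorem over handles, and a supply of strongly pseudoconvex immersed spheres. Throughout, we write $z_j=e^{x_j+i\theta_j}$ on $(\C^*)^2$.

\paragraph{Extension over handles}
The next proposition is a relative K\"ahler version of the theorem of Gromov, Landweber and Adachi in dimension four. As in their work, the idea is to complexify totally real submanifolds.

\begin{proposition}\label{open}
Let $Y_0\subset Y$ be compact domains in a $4$-manifold, where $Y$ is obtained from $Y_0$ by attaching handles of index at most $3$. Then every formal structure that is genuine near $Y_0$ is homotopic rel $Y_0$ to one that is genuine near $Y$.
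\end{proposition}

\begin{lemma}\label{round}
Let $Y_0$ be a compact surface, and let $T\subset\Bd Y_0$ be a torus with $\langle c_1,T\rangle=0$ and $\int_T\omega=0$. Fix an identification $T=\Bd D^2\times S^1$. Then a neighborhood of $Y_0$ embeds in a surface $V'$ in which the inclusion of $T$ extends over $D^2\times S^1$.
\end{lemma}

\begin{proof}
Let $V$ be a surface without boundary containing $Y_0$, and let $\theta=(\theta_1,\theta_2)$ be the angular coordinates on $T$. Along $T$, let $\nu_1$ be an inward normal field of $\Bd Y_0$, and let $\nu_2$ be a normal field of $T$ in $\Bd Y_0$. Choose the sign of $\nu_2$ so that the frame $e=(\partial_{\theta_1},\partial_{\theta_2},\nu_1,\nu_2)$ is oriented like the frames $(v_1,v_2,-Jv_1,-Jv_2)$.

Written in the frame $e$, the structure $J$ is a map from $T$ to a space homotopy equivalent to $S^2$. Up to sign, $\langle c_1,T\rangle$ is twice its degree, so this map is null-homotopic. Thus $e$ is homotopic to a frame of the form $(v_1,v_2,-Jv_1,-Jv_2)$. By Theorem \ref{imm}(3) and complexification, there is a holomorphic immersion $\Phi$ of a neighborhood of $\{|z_1|=|z_2|=1\}$ into $V$ such that, along this torus, the frame
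\[
d\Phi(\partial_{\theta_1},\partial_{\theta_2},\partial_{x_1},\partial_{x_2})
\]
is homotopic to $e$. Since $\int_T\omega=0$, the form $\Phi^*\omega$ is exact near the torus. We extend it to $\CP^2$ by Lemma \ref{extend}.

Apply Theorem \ref{imm}(1) to $T\times[0,1]$, relative to its boundary, and thicken the result. We obtain an immersion $\Psi(\theta,r,y)$ into $V$ of a neighborhood of $T\times[0,1]\times\{0\}$ in $T\times\R^2$, with the following behavior at the ends. Near $r=0$ it parametrizes a tubular neighborhood of $T$, with $-\partial_r=\nu_1$ and $\partial_y=\nu_2$. Near $r=1$,
\[
\Psi(\theta,r,y)=\Phi\bigl(e^{1-r+i\theta_1},e^{y+i\theta_2}\bigr).
\]
The structure pulled back by $\Psi$ matches that of $V$ at the first end and that of $\CP^2$ at the second. There $T\times[0,1]$ continues as the solid torus $R=\{|z_1|\le1,\ |z_2|=1\}$. Gluing thin neighborhoods of $Y_0$, $T\times[0,1]$ and $R$ gives $V'$.
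\end{proof}

\begin{proof}[Proof of Proposition \ref{open}]
By induction we may assume that there is a single handle, of index $k$. The case $k=0$ is trivial. For $k\ge1$, we claim that a neighborhood of $Y_0$ embeds in a surface $(V',J',\omega')$ in which the attaching sphere $S$ is null-homotopic.

For $k=1$, apply Lemma \ref{join} to a slightly larger domain than $Y_0$, choosing the points outside $Y_0$.

For $k=2$, apply Lemma \ref{round} to the boundary $T$ of a tubular neighborhood of $S$ in $\Bd Y_0$, taking a longitude of $S$ as $\Bd D^2$. The hypotheses hold because $T$ is null-homologous.

For $k=3$, let $T\subset\Bd Y_0$ be obtained from $S$ by adding a small trivial tube. The hypotheses of Lemma \ref{round} hold because $T$ is null-homologous in $Y$, where the formal structure is defined. The map $\pi_1(T)\to\pi_1(Y_0)$ is trivial and $\pi_1(T)\to\pi_1(D^2\times S^1)$ is onto. Hence the solid torus lifts to the universal cover of $V'$, and a lift of $S$ is null-homologous there. By the Hurewicz theorem, $S$ is null-homotopic. This proves the claim.

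The embedding of a neighborhood of $Y_0$ therefore extends to a map $f\colon Y\to V'$. We want:
\begin{enumerate}
\item[(a)] a fiberwise complex isomorphism $F\colon (TY,J)\to (TV',J')$ that covers $f$ and equals $df$ near $Y_0$;
\item[(b)] the vanishing of $[f^*\omega'-\omega]\in H^2(Y,Y_0;\R)$.
\end{enumerate}
For $k=1,3$ there is no obstruction, since $U(2)$ is connected and $\pi_2(U(2))=0$.

For $k=2$ the obstructions are a relative Chern number and a real period. We may assume that $f(Y)$ misses an open subset of the component of $V'$ that contains the image of the handle. Blow up two points of this subset. The K\"ahler form can be kept outside small balls, and the exceptional spheres $E_1,E_2$ can be given any sufficiently small areas $a_1,a_2>0$. Modify $f$ on the handle by adding the spherical class $mE_1+n(E_1-E_2)$. This changes the Chern number by $m$ and the period by $ma_1+n(a_1-a_2)$. For any given $m$, the latter takes any prescribed real value for suitable $a_1$, $a_2$ and large $n$. So both obstructions can be removed.

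By Theorem \ref{imm}(2), $F$ is homotopic rel $Y_0$ to the differential of an immersion. By (a) and (b), the genuine structure induced by this immersion is homotopic rel $Y_0$ to $(J,\omega)$.
\end{proof}

\paragraph{Strongly pseudoconvex immersed spheres}
Let $S^3\subset\C^2$ be the unit sphere, oriented as the boundary of the ball. The following construction is modeled on the way in which a plane curve is made locally convex by inserting many small loops.

\begin{proposition}\label{spiral}
Let $V$ be a complex surface without boundary, and let $F\colon T\C^2|_{S^3}\to TV$ be a fiberwise complex isomorphism covering a map $f\colon S^3\to V$. Then there is a strongly pseudoconvex immersion $g\colon S^3\to V$ which induces an overtwisted contact structure, and whose differential is homotopic to $F|_{TS^3}$ through monomorphisms.
\end{proposition}

\begin{proof}
Recall that a torus-invariant hypersurface $\{x\in\Gamma\}$ in $(\C^*)^2$ is strongly pseudoconvex exactly when the plane curve $\Gamma$ has nowhere vanishing curvature. The pseudoconvex side is the one towards which $\Gamma$ bends. Outside the circles $c_1=\{z_2=0\}$ and $c_2=\{z_1=0\}$, the sphere $S^3$ corresponds to the curve
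\[
\gamma(t)=(\log\cos t,\log\sin t),\qquad 0<t<\pi/2 .
\]
Put $n(s)=(\cos s,\sin s)$. The outward unit normal of $\gamma$ is $n(\alpha(t))$, where $\alpha$ increases from $0$ to $\pi/2$.

\smallskip
\emph{Step 1: normalizing $(f,F)$.}
Complexifying an immersed totally real annulus, we find a holomorphic immersion of a neighborhood of $c_1\subset\C^2$ into $V$ whose restriction to $c_1$ is homotopic to $f|_{c_1}$. Precomposing it with $(z_1,z_1^mz_2)$ changes the class of its differential by $m\in\pi_1(U(2))=\Z$. The same applies to $c_2$. So, after a homotopy of $(f,F)$, there is a holomorphic immersion $\hat f$ of a neighborhood of $c_1\cup c_2$ with $f=\hat f$ and $F=d\hat f$ near these circles. Choose $t_0<t_1$ so that the solid tori $\{t\le t_0\}$ and $\{t\ge t_1\}$ lie in the interior of this region.

The tori $T_t=\{x=\gamma(t)\}$ are totally real. By Theorem \ref{imm}(3), after a further homotopy supported in $\{t_0<t<t_1\}$, each $f|_{T_t}$ is a totally real immersion whose complexified differential is $F$. Thicken these to a smooth family of immersions
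\[
\Phi_t\colon T^2\times\{x\in\R^2 : |x|<\delta\}\longrightarrow V,\qquad t\in[t_0,t_1],
\]
such that $\Phi_t(\cdot,0)=f|_{T_t}$ and $d\Phi_t=F$ along $x=0$. For $t=t_0,t_1$ we require that $\Phi_t(\theta,x)=\hat f(e^{\gamma(t)+x+i\theta})$, with the exponential taken componentwise.

\smallskip
\emph{Step 2: the spiral.}
Let $J$ be the complex structure of $V$. Along $x=0$, the structure $\Phi_t^*J$ is the standard one. On $\{|x|\le2\epsilon\}$, the Levi form of the function $|x+\epsilon n(\alpha(t))|^2$ with respect to $\Phi_t^*J$ therefore differs from the standard positive one by $O(\epsilon)$, uniformly in $t$. Fix $\epsilon$ so small that, for each $t$,
\[
G_t(\theta,s)=\Phi_t\bigl(\theta,\ \epsilon n(s)-\epsilon n(\alpha(t))\bigr)
\]
is a strongly pseudoconvex immersion of $T^2\times\R/2\pi\Z$.

For a large integer $k$, put $I=[\alpha(t_0),\alpha(t_1)+4\pi k]$. Choose a non-decreasing smooth function $\tau\colon I\to[t_0,t_1]$ whose first two derivatives are $O(1/k)$, and which equals $t_0$ on an initial and $t_1$ on a final subinterval of length $2\pi$. Define
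\[
g(\theta,s)=G_{\tau(s)}(\theta,s),\qquad (\theta,s)\in T^2\times I .
\]
At every point, the $2$-jet of $g$ is within $O(1/k)$ of the $2$-jet of some $G_t$. The latter jets form a compact set, so $g$ is a strongly pseudoconvex immersion when $k$ is large.

At the two ends of $I$, the map $g$ equals $f|_{T_{t_0}}$ and $f|_{T_{t_1}}$. We extend it by $f$ over the two solid tori. Near each junction, $g$ is the image under $\hat f$ of a torus-invariant hypersurface. Its profile consists of an arc of $\gamma$ and an arc of a tangent circle of radius $\epsilon$ that bends to the same side. Smooth the profile, keeping its curvature positive. This gives a strongly pseudoconvex immersion $g\colon S^3\to V$.

\smallskip
\emph{Step 3: the contact structure and the homotopy class.}
On the torus-invariant part that starts at $c_1$, the contact structure is $\ker(\cos\sigma\,d\theta_1+\sin\sigma\,d\theta_2)$, where $n(\sigma)$ is the normal of the profile. The angle $\sigma$ grows from $0$ to beyond $\pi$. Hence $\{\theta_1=0,\ \sigma\le\pi\}$ is an overtwisted disk.

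On the two solid tori, $dg=F$. On the middle part, $F|_{TS^3}$ is given, up to scaling, by the frame $F(\partial_{\theta_1},\partial_{\theta_2},n'(\alpha(t)))$, where the last vector lies in the $x$-plane. For small $\epsilon$ and large $k$, the differential $dg$ is given, up to scaling and a small error, by $F(\partial_{\theta_1},\partial_{\theta_2},n'(s))$ at $t=\tau(s)$. The two frames differ by a loop of $2k$ full rotations of the $x$-plane, independent of $\theta$. This loop is contractible in $SO(4)$, so $dg$ is homotopic to $F|_{TS^3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collar}]
\emph{Step 1: a cap.}
Attach $2$-handles to the positive side of $M$ to obtain a cobordism from $M$ to $S^3$. The formal structure extends over it: $J$ does because $S^2$ is simply connected, and $\omega$ does because the relative $H^3$ vanishes. Fill the resulting $S^3$ with a compact connected almost complex $4$-manifold. The form $\omega$ extends over the filling since $H^2(S^3;\R)=0$. We obtain a compact connected manifold $Y$ with $\Bd Y=M$ and a formal structure extending the germ.

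Choose a ball $B\subset\Int Y$. After a homotopy, $J$ is standard on $B$. The manifold $Y-\Int B$ is built on a collar of $M$ with handles of index at most $3$. By Proposition \ref{open}, we can make the structure genuine near $Y-\Int B$. Thus $M\prec S$, where $S$ is the germ of $\Bd B$ cooriented towards $B$.

Let $V$ be a neighborhood of $S$ on which the structure is genuine. Along $S=S^3$ the new complex structure is homotopic to the standard one. So the identity of $T\C^2|_{S^3}$ is homotopic, through real isomorphisms, to a complex isomorphism $F\colon T\C^2|_{S^3}\to TV$. By Proposition \ref{spiral} and Theorem \ref{imm}(1), the inclusion $S\to V$ is regularly homotopic to a strongly pseudoconvex immersion with overtwisted contact structure. Its germ $S'$ is cooriented towards its pseudoconvex side, and Proposition \ref{reghom} gives $M\prec S\prec S'$.

In the surface realizing $M\prec S'$, the component $S'$ is therefore concave. Applying Lemma \ref{join}, we obtain a compact connected surface $P$ with $\Bd P=M\sqcup N$, where $M$ is cooriented inwards and $N$ is concave and has an overtwisted component.

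\smallskip
\emph{Step 2: removing a Stein cobordism.}
Choose a handle decomposition of $P$, built on $N$, with handles of index $1$, $2$ and $3$ only. Let $W$ be the union of a collar of $N$ with the handles of index $1$ and $2$. By Theorems \ref{Wein} and \ref{ambient}, after an isotopy of $W$ its boundary $\Bd_+W$ is convex and overtwisted. The closure $P'$ of $P-W$ is then a surface bounded by $M$ and by a concave overtwisted component. Turning the $3$-handles upside down, we see that $P'$ is diffeomorphic to $M\times[0,1]$ with $1$-handles attached to $M\times\{1\}$.

\smallskip
\emph{Step 3: cancelling the $1$-handles.}
Since $M$ is connected, there are disjoint knots in the concave boundary of $P'$, one for each $1$-handle, each passing once over its own handle and missing the others. We can choose them to avoid an overtwisted disk. Attach $2$-handles along them by Lemma \ref{handle}. Whatever their framings, they cancel the $1$-handles. The result is diffeomorphic to $M\times[0,1]$, and its concave boundary still contains the overtwisted disk.
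\end{proof}

\section{Concave fillings and complex cobordisms}\label{proofs}

Theorem \ref{collar} produces overtwisted boundaries. To reach an arbitrary contact structure we remove one more Stein handle. The next lemma controls the homotopy class during this step. It is a form of Donaldson's observation \cite{Do90} that $\pi_4(S^2)$ acts freely on the homotopy classes of almost complex structures on a closed $4$-manifold.

\begin{lemma}\label{parity}
Let $C$ be an oriented $4$-dimensional cobordism with a single handle, of index $2$, whose belt circle $K$ lies in a $3$-ball $B\subset\Bd_+C$. Then every loop of almost complex structures on $C$ that is constant along $\Bd_-C$ restricts to a contractible loop along $\Bd_+C$.
\end{lemma}

\begin{proof}
The cobordism deformation retracts onto the union of $\Bd_-C$ and the core disk. So the homotopy classes of such loops, based at $J$, form the group $\pi_3(S^2)\cong\Z$. It is enough to check a generator.

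Trivialize $\Lambda^+$ over the handle $D^2\times D^2$ so that $J$ is constant. Take a map $g\colon D^2\times[0,1]\to\Spin(3)=S^3$ that equals $1$ near the boundary and has $-1$ as a regular value with the single preimage $(0,1/2)$. Regard $g$ as a function of the core coordinate and of $t$, and extend it by $1$ outside the handle. This gives a loop $g_t$ of sections of the bundle of groups $\Spin(\Lambda^+)$. The loop $g_tJ$ is given by the composite of $g$ with the Hopf map, so it is a generator.

Along $\Bd_+C$, the loop $g_t$ is supported in a tubular neighborhood of $K$, which we may assume to lie in $B$. After trivializing $\Lambda^+$ over $B$, it defines an element of $\pi_4(S^3)=\Z/2$. We show that this element vanishes. Its Pontryagin manifold is the circle $K\times\{1/2\}\subset B\times[0,1]$, which would be null-cobordant if it carried the Seifert framing.

Let $\Sigma$ be the union of the cocore and a Seifert surface of $K$ in $B$. The actual framing differs from the Seifert framing by two terms, mod $2$. The framing of $K$ given by the handle contributes $\Sigma\cdot\Sigma$. The change between the two trivializations of $\Lambda^+$ along $K$ contributes $\langle w_2(\Lambda^+),\Sigma\rangle$. Since $w_2(\Lambda^+)=w_2(C)$, the sum is even by Wu's formula.
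\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The overtwisted case.} Suppose first that $\xi$ is overtwisted on every component of $\Bd X$. Choose a compact domain $X_0\subset\Int X$, containing $A$ in its interior, near which $(J_0,\omega_0)$ is genuine. The complement $X-X_0$ has finitely many components, and each of them can be joined to $\Bd X$ by an arc in $X-A$. After removing from $X_0$ thin tubes around these arcs, we may assume that every component of $X-X_0$ meets $\Bd X$. Then $X$ is built on $X_0$ with handles of index at most $3$.

By Proposition \ref{open}, a homotopy rel $A$ makes the structure genuine on $X$, with no control at the boundary. Attach to each boundary component the collar given by Theorem \ref{collar}. Then pull the structure back by an isotopy that stretches $X$ onto the enlarged manifold and is fixed near $A$. We obtain a homotopy rel $A$ from $(J_0,\omega_0)$ to a genuine structure with concave overtwisted boundary.

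Along this homotopy, the plane field induced on $\Bd X$ describes a path from $\xi$ to another negative overtwisted contact structure. By Theorem \ref{OT} and the homotopy extension property, we may deform the homotopy, keeping its endpoints, so that this path consists of contact structures. Gray's theorem then gives an isotopy of $X$, supported near $\Bd X$, such that after pulling back by it every member of the homotopy induces $\xi$.

\smallskip
\emph{The general case.} Write $\Bd X=-M$. Contact $(+1)$-surgery on a Legendrian unknot with Thurston--Bennequin invariant $-2$ in the standard $S^3$ gives an overtwisted manifold \cite{DGS04}. This surgery is undone by one Legendrian surgery \cite[\S6.4]{Ge08}. We take the connected sum of this overtwisted manifold with each component of $(M,\xi)$ and attach the corresponding Weinstein handles. This gives a Weinstein cobordism $C$ with $\Bd_+C=(M,\xi)$, such that every component of $\Bd_-C$ is overtwisted and every component of $C$ is as in Lemma \ref{parity}.

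Let $J_C$ be a Weinstein almost complex structure on $C$, and put $X^+=X\cup_MC$. Since $J_0$ and $J_C$ both induce $\xi$ on $M$, we can homotope $J_C$ near $M$, keeping $\xi$, so that they fit together to a structure $J_0^+$ on $X^+$. The form $\omega_0$ extends to a closed form on $X^+$, because $H^3(X^+,X;\R)=0$. The overtwisted case, applied to $X^+$, gives a homotopy rel $A$, with almost complex structures $J_t^+$, which keeps the contact structure on $\Bd_-C$ and ends at a genuine structure.

In particular, $J_1^+|_C$ satisfies the hypothesis of Theorem \ref{ambient} with $J'=J_C$. Extend the resulting isotopy to an ambient isotopy of $X^+$ supported near $C$, and prolong the homotopy by pulling back. After this, $J_1^+|_C$ is joined to $J_C$ by a path of almost complex structures that keep the contact structure on $\Bd_-C$ and make $M=\Bd_+C$ convex. By Gray's theorem and one more isotopy supported near $M$, we may assume that all members of this path induce $\xi$ on $M$.

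Thus $J_1=J_1^+|_X$ is integrable, induces $\xi$, and has a K\"ahler form $\omega_0+d\beta$ with $\beta=0$ near $A$. Along the homotopy $J_t^+|_X$ from $J_0$ to $J_1$, the plane field on $M$ describes a loop $\ell$ based at $\xi$. Follow $J_t^+|_C$ by the path from $J_1^+|_C$ back to $J_C$. This is a loop of almost complex structures on $C$ whose plane field is constant on $\Bd_-C$ and describes $\ell$ on $M$. By Lemma \ref{parity}, $\ell$ is contractible. Hence the homotopy $J_t^+|_X$ can be deformed near $\Bd X$, keeping its endpoints, to one that induces $\xi$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cobordism}]
Choose a closed form $\omega_0$ of class $a$. Let $X'$ be obtained from $X$ by attaching a collar $E=\Bd_+X\times[0,1]$. By the Lutz--Martinet theorem, we can extend $(J_0,\omega_0)$ to $X'$ so that the new boundary is concave. Then both ends of $E$ are concave as boundary components of $E$.

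Apply Theorem \ref{main} to $E$ with $A=\emptyset$, and extend the homotopy to $X'$. Since a genuine structure on $E$ is defined slightly beyond $\Bd E$, we may now assume that the formal structure on $X'$ is genuine near $\Bd_+X$, with the same contact structures as before. Finally, apply Theorem \ref{main} to $X'$ with $A=\Bd_+X$, and restrict the result to $X$. The hypothesis on $A$ holds because $X$ is connected and $\Bd_-X\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) is Theorem \ref{main} with $A=\emptyset$.

For (2), the manifold has a $\Spin^c$ structure and the homotopy type of a $3$-complex, so it has an almost complex structure. By the Lutz--Martinet theorem, a homotopy of this structure makes the boundary concave, and (1) applies.

For (3), make the almost complex structure standard near a closed ball, remove the interior of the ball, and apply (1).

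For (4), take $A$ to be the given surface and $X$ its union with a collar. Extend the formal structure over the collar so that $\Bd X$ is concave, and apply Theorem \ref{main}.
\end{proof}

\begin{remark}\label{sharp}
The hypothesis on $A$ in Theorem \ref{main} cannot be dropped. The manifold $Y=\#^3\CP^2$ has an almost complex structure, with $c_1^2=19$ and $c_2=5$. It has no complex structure, by the Kodaira classification and the Bogomolov--Miyaoka--Yau inequality. Make the almost complex structure standard near a ball $B$, let $X$ be the complement of a smaller concentric ball, and let $A=\Bd B$. The conclusion of Theorem \ref{main} would then give a complex structure on $Y$.

Theorem \ref{cobordism} fails if $\Bd_-X=\emptyset$, since holomorphically fillable contact structures are tight. Both theorems fail in complex dimension at least three. There, Rossi's theorem \cite{Ro65} shows that the contact structure on a concave boundary is holomorphically fillable, which excludes the overtwisted structures of \cite{BEM15}.
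\end{remark}

\begin{remark}
Theorem \ref{main} prescribes the contact structure on the boundary but not the CR structure. The example above shows that the CR structure cannot in general be prescribed on a fixed $4$-manifold. We do not know whether every closed real analytic strongly pseudoconvex CR $3$-manifold is the concave boundary of \emph{some} compact complex surface. Nor do we address the $h$-principle for families.
\end{remark}

\end{document}
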